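\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\im}{\mathrm{i}}
\DeclareMathOperator{\vol}{vol}

\title[Singular diffraction for binary block S-adic tilings]
{An elementary proof of singular diffraction for all binary block S-adic tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S-adic tilings are hierarchical tilings in which the substitution rule may change from one level to the next. Nagai proved that, for a finite family of binary block substitutions in $\R^d$ and almost every directive sequence, their diffraction has no absolutely continuous part. We give a short proof based on the Riemann--Lebesgue lemma. It uses no ergodic theory, and it works for every directive sequence without primitivity or non-degeneracy assumptions. This answers a question of Nagai.
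\end{abstract}

\section{Introduction}

A non-periodic tiling of $\R^d$ can have long-range order, and its diffraction measure is the usual way to detect this. The measure splits into a pure point, a singular continuous and an absolutely continuous part. The last part is typical of random structures, so one would like to know which deterministic constructions exclude it.

One such construction is a substitution, which expands each tile and cuts it into copies of the original tiles. In a \emph{binary block substitution}, the tiles are unit cubes with two possible labels, and each cube is expanded to a rectangular box. Given a finite family of such rules, a \emph{directive sequence} prescribes the rule used at each level. The resulting tilings are called \emph{S-adic}.

For a single primitive binary block substitution, Ma\~nibo \cite{M} (for $d=1$) and Baake--Grimm \cite{BG2} excluded absolutely continuous diffraction by computing Lyapunov exponents of Fourier matrices; see also \cite{BGM}. Nagai \cite{N} extended this method to families, under three assumptions:
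\begin{itemize}
\item no Fourier matrix in the family has identically zero determinant;
\item the directive sequence is the coding of an orbit of a surjective, ergodic, probability-preserving map;
\item some word with a strictly positive product of substitution matrices is coded with positive probability.
\end{itemize}
The main theorem of that paper, \cite[Theorem 3.30]{N}, says that for almost every orbit the absolutely continuous part vanishes. The remark that ends \cite[Section 3]{N} asks what happens for an arbitrary directive sequence. We prove the following.

\begin{thm}\label{main}
Let $\rho_1,\ldots,\rho_m$ be binary block substitutions in $\R^d$, with possibly different expansion maps. Let $\calT$ be an S-adic tiling belonging to any directive sequence in $\{1,\ldots,m\}^{\mathbb N}$. Then, for any complex weights on the two tile types, the autocorrelation of $\calT$ exists and the absolutely continuous part of its diffraction measure is zero.
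\end{thm}

This contains Nagai's theorem, with an empty exceptional set. The proof in \cite{N} goes through a matrix renormalization equation, the ergodicity of a skew product over a natural extension, the theorems of Furstenberg--Kesten and Oseledets, and Mahler measures. None of these is needed here. We follow the Fourier coefficients of the absolutely continuous part through the levels and observe two things.
\begin{enumerate}
\item[(I)] Up to a constant factor, the coefficients at level $n$ are those at level $0$, restricted to a sparse lattice. By the Riemann--Lebesgue lemma, those at non-zero indices become negligible compared with the mass.
\item[(II)] The two opposite corners of a block are the only pair of positions with their difference. They therefore produce a correlation that nothing can cancel.
\end{enumerate}
These are compatible only if the mass is zero.

The idea of applying the Riemann--Lebesgue lemma to a recursion for the absolutely continuous part is classical. It is the argument for the Thue--Morse sequence that goes back to Kakutani \cite{Ka}. The closest earlier work is Baake--Grimm \cite{BG1}, where it is carried out for a single bijective binary block substitution. There the recursion involves only one function. For a directive sequence it involves a new function at each level, and (I) and (II) supply the uniformity that is then needed. Separating the coincident positions of a substitution from the bijective ones is also standard \cite{D,M}. For $d=1$ and bijective rules, our tilings are Keane's generalized Morse sequences \cite{Ke}. Their spectral measures are well studied \cite{CKM,Q,G}, and we claim no novelty for the conclusion in that case.

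Section \ref{background} gives the definitions and checks that the autocorrelation exists. Section \ref{results} proves Theorem \ref{main}. The appendix, which is not needed for this, gives a short proof of the other result of \cite{N}, a criterion in terms of Fourier matrices for general S-adic tilings.

\section{General background}\label{background}

\subsection{Notations}
We write $B_R$ for the closed ball of radius $R$ about $0$, and $\T^d=\R^d/\Z^d$. A function on $\Z^d$ is \emph{periodic} if it is invariant under a subgroup of finite index. For finitely supported $e$, we put $e*u=\sum_f e(f)\,u(\cdot-f)$.

For a bounded function $u$ on $\Z^d$, let $M_R(u)$ be its average over $B_R\cap\Z^d$. By a \emph{mean} we understand a functional $M(u)=\lim_j M_{R_j}(u)$, where $R_j\to\infty$ and the limit is taken along a fixed free ultrafilter. A mean is linear, positive and translation invariant, and it gives the usual average on periodic functions. If all means agree at $u$, then $M_R(u)$ converges.

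\subsection{Block substitutions and S-adic tilings}
Let $T_s$, $s=\pm1$, be the cube $[0,1]^d$ with label $s$. A binary block substitution $\rho_i$ has an expansion map $\phi_i$, which is a diagonal matrix with integer diagonal entries at least $2$. With $F_i=\phi_i([0,1)^d)\cap\Z^d$, it replaces $T_s+v$ by the labelled cubes with lowest corners $\phi_iv+f$, $f\in F_i$. The label at position $f$ is a function of $s=\pm1$, so it is one of $s,-s,1,-1$. We write it as
\[
 \varepsilon_i(f)\,s+\tau_i(f),
\]
where one of $\varepsilon_i(f),\tau_i(f)$ is $\pm1$ and the other is $0$.

An \emph{S-adic tiling belonging to $i_1,i_2,\ldots$} is a tiling of the form
\[
 \calT=\lim_{l\to\infty}\rho_{i_1}\circ\cdots\circ\rho_{i_{n_l}}(\calP_l),\qquad n_l\to\infty,
\]
where each $\calP_l$ is a patch whose corners lie in one coset of $\Z^d$. The limit means that, on any given ball, the patches eventually agree with $\calT$ after translations that tend to $0$. (In \cite{N}, each $\calP_l$ is required to be part of a substituted tile, which is a special case.)

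The corners of $\calT$ then form a coset of $\Z^d$. Translating $\calT$ does not affect its autocorrelation, so we may assume that this coset is $\Z^d$.

\begin{setting}\label{setting}
Until the end of Section \ref{results}, we fix such a tiling $\calT$, and $x(v)\in\{\pm1\}$ denotes the label of its tile with lowest corner $v\in\Z^d$. We put $\Phi_0=I$ and
\[
 \Phi_n=\phi_{i_1}\cdots\phi_{i_n},\qquad \Lambda_n=\Phi_n\Z^d,\qquad
 G_n=\Phi_{n-1}F_{i_n},\qquad N_n=\#G_n,\qquad N=\max_i\#F_i .
\]
Thus $G_n$ is a set of representatives for $\Lambda_{n-1}/\Lambda_n$, and $\Lambda_n$ has index $N_1\cdots N_n$ in $\Z^d$. For $f\in F_{i_n}$ we set $e_n(\Phi_{n-1}f)=\varepsilon_{i_n}(f)$ and $c_n(\Phi_{n-1}f)=\tau_{i_n}(f)$. Both functions are zero outside $G_n$.
\end{setting}

We record the label of each supertile at its lowest corner, without rescaling. In this way all levels live on the same lattice.

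\begin{lem}\label{hierarchy}
There are cosets $L_n\subset\Z^d$ of $\Lambda_n$ and functions $x_n$ on $\Z^d$, equal to $\pm1$ on $L_n$ and to $0$ elsewhere, such that $x_0=x$, $L_{n-1}=L_n+G_n$ and
\begin{equation}\label{eq-sub}
 x_{n-1}=e_n*x_n+c_n*1_{L_n}\qquad(n\geq1).
\end{equation}
\end{lem}

\begin{proof}
Absorb the small translations into the $\calP_l$, and complete each $\calP_l$ arbitrarily to a tiling by a grid of cubes. For $n\leq n_l$, define $x_n^l(\Phi_nv)=s$ for every tile $T_s+v$ of $\rho_{i_{n+1}}\circ\cdots\circ\rho_{i_{n_l}}(\calP_l)$, and let $x^l_n$ be zero elsewhere. By the definition of $\rho_{i_n}$, these functions and their supports satisfy the stated relations for $n\leq n_l$. Also $x_0^l\to x$ pointwise. By a diagonal argument, pass to a subsequence along which, for every $n$, the support of $x_n^l$ is eventually constant and $x_n^l$ converges pointwise. The limits have the required properties.
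\end{proof}

Put $Q_n=\Phi_n([0,1)^d)\cap\Z^d$. The \emph{level-$n$ boxes} $v+Q_n$, $v\in L_n$, partition $\Z^d$, and their sides have length at least $2^n$. By \eqref{eq-sub}, the value $x(v+f)$, for $f\in Q_n$, depends only on $f$ and $x_n(v)$.

\subsection{Frequencies}
The next lemma serves only to show that the autocorrelation exists.

\begin{lem}\label{frequencies}
The averages $M_R(x)$ and $M_R(x(\cdot+k)\,x)$, $k\in\Z^d$, converge as $R\to\infty$.
\end{lem}

\begin{proof}
Let $D$ be the difference of two means. It is translation invariant and vanishes on periodic functions. If $|u|\leq1$ and $u$ is supported in a periodic set of density $p$, then $|D(u)|\leq2p$.

We first show that $D(x_n)=0$ for all $n$. With $s_n=\sum_fe_n(f)$, equation \eqref{eq-sub} gives $D(x_{n-1})=s_nD(x_n)$. Hence
\[
 |D(x_n)|\leq 2\prod_{j=n+1}^{l}\frac{|s_j|}{N_j}\qquad(l>n).
\]
This settles the claim if $|s_j|<N_j$ for infinitely many $j$, because each such factor is at most $1-1/N$.

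In the remaining case, which cannot occur under the assumptions of \cite{N}, all rules from some level on replace a cube by a box with a single label. So, for large $n$, the function $x_n$ is constant on the part of $L_n$ inside any box of any level. In each coordinate direction, the walls of the level-$l$ boxes form a progression of step at least $2^l$. These progressions are nested, so at most one wall belongs to all levels. Hence $\Z^d$ splits into $2^d$ translated orthants such that any two points of one orthant lie in a common box. On each orthant $x_n$ equals $1_{L_n}$ or $-1_{L_n}$, so $M_R(x_n)$ converges. Thus $D(x_n)=0$ for large $n$, and therefore for all $n$.

Now fix $k$ and $n$. If $v\in L_n$ and $f,f+k\in Q_n$, then $x(v+f+k)\,x(v+f)$ depends only on $f$ and $x_n(v)=\pm1$. It can therefore be written as $\alpha(f)x_n(v)+\beta(f)$. Setting $\alpha=\beta=0$ for all other $f$, we get
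\[
 x(\cdot+k)\,x=\alpha*x_n+\beta*1_{L_n}+r .
\]
Here $|r|\leq1$, and $r$ is supported in $L_n+\{f\in Q_n\mid f+k\notin Q_n\}$, which has density at most $2^{-n}\|k\|_1$. So $|D(x(\cdot+k)\,x)|\leq2^{1-n}\|k\|_1$ for every $n$, and this number is $0$.
\end{proof}

\subsection{Diffraction and the Lebesgue decomposition}\label{diffraction}
From now on we fix a mean $M$. For a bounded real function $u$ on $\Z^d$, put $\eta_u(k)=M(u(\cdot+k)\,u)$. This function is positive definite, since
\[
 \sum_{j,l}z_j\overline{z_l}\,\eta_u(k_j-k_l)=M\Bigl(\bigl|\textstyle\sum_jz_ju(\cdot+k_j)\bigr|^2\Bigr)\geq0 .
\]
By the Herglotz--Bochner theorem, there is a unique finite positive measure $\sigma_u$ on $\T^d$ with $\eta_u(k)=\int e^{2\pi\im\langle k,t\rangle}d\sigma_u(t)$. Let $(\sigma_u)_{\mathrm{ac}}$ be its absolutely continuous part, and set
\[
 a_u(k)=\int_{\T^d}e^{2\pi\im\langle k,t\rangle}\,d(\sigma_u)_{\mathrm{ac}}(t).
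\]
Then $a_u(0)$ is the mass of $(\sigma_u)_{\mathrm{ac}}$, so $0\leq a_u(0)\leq M(u^2)$. The Riemann--Lebesgue lemma says that $a_u(k)\to0$ as $\|k\|\to\infty$.

Given complex weights $w_1,w_{-1}$, put $\omega=\sum_vw_{x(v)}\delta_v$. The \emph{autocorrelation} of $\calT$ is the vague limit
\begin{equation}\label{eq-auto}
 \gamma=\lim_{R\to\infty}\frac{\omega|_{B_R}*\widetilde{\omega|_{B_R}}}{\vol B_R},
\end{equation}
where the tilde denotes reflection followed by complex conjugation. The \emph{diffraction measure} is its Fourier transform $\widehat\gamma$.

Write $w_s=\alpha+\beta s$. By Lemma \ref{frequencies}, the limit \eqref{eq-auto} exists, and
\[
 \gamma=\sum_{k\in\Z^d}\bigl(|\beta|^2\eta_x(k)+C\bigr)\delta_k,\qquad
 C=|\alpha|^2+2\operatorname{Re}(\overline\alpha\beta)M(x).
\]
By the Poisson summation formula, $\widehat\gamma$ is the $\Z^d$-periodic extension of $|\beta|^2\sigma_x+C\delta_0$. To prove Theorem \ref{main}, it therefore remains to show that $a_x(0)=0$.

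\section{Main results}\label{results}

\subsection{A renormalization equation for the absolutely continuous part}
We need three general rules.

\begin{lem}\label{rules}
Let $u$ be a bounded real function on $\Z^d$.
\begin{enumerate}
\item If $p$ is real and periodic, then $a_{u+p}=a_u$.
\item If $e$ is real and finitely supported, then
$a_{e*u}(k)=\sum_{f,g}e(f)e(g)\,a_u(k-f+g)$.
\item If $u$ is supported in a coset of $\Lambda_n$, then $a_u$ vanishes outside $\Lambda_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function
\[
 \eta_{u+p}(k)-\eta_u(k)=M\bigl(u\,p(\cdot-k)\bigr)+M\bigl(p(\cdot+k)\,(u+p)\bigr)
\]
is periodic in $k$, so it is a finite linear combination of characters. Hence $\sigma_{u+p}-\sigma_u$ has finite support.

(2) Translation invariance of $M$ gives the stated formula with $\eta$ in place of $a$. This means that $\sigma_{e*u}=|q|^2\sigma_u$, where $q(t)=\sum_fe(f)e^{-2\pi\im\langle f,t\rangle}$. Multiplication by $|q|^2$ preserves both absolute continuity and singularity. Hence $(\sigma_{e*u})_{\mathrm{ac}}=|q|^2(\sigma_u)_{\mathrm{ac}}$.

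(3) The Fourier coefficients of a measure on $\T^d$ vanish outside $\Lambda_n$ if and only if the measure is invariant under translation by the finite group $\Phi_n^{-1}\Z^d/\Z^d$. Since $\eta_u$ vanishes outside $\Lambda_n$, the measure $\sigma_u$ has this invariance. By uniqueness of the Lebesgue decomposition, so does $(\sigma_u)_{\mathrm{ac}}$.
\end{proof}

We abbreviate $a_n=a_{x_n}$. Let $b_n=\sum_fe_n(f)^2\leq N_n$. This is the number of positions at which $\rho_{i_n}(T_1)$ and $\rho_{i_n}(T_{-1})$ differ.

\begin{prop}\label{renormalization}
For every $n\geq1$, we have
\begin{align}
 a_{n-1}(k)&=\sum_{f,g\in G_n}e_n(f)e_n(g)\,a_n(k-f+g)&&(k\in\Z^d),\label{eq-ren}\\
 a_0(k)&=b_1\cdots b_n\,a_n(k)&&(k\in\Lambda_n).\label{eq-restrict}
\end{align}
\end{prop}

\begin{proof}
Equation \eqref{eq-ren} follows from \eqref{eq-sub} and Lemma \ref{rules}(1),(2). If $k\in\Lambda_n$ and $f,g\in G_n$, then $k-f+g\in\Lambda_n$ only when $f=g$. By Lemma \ref{rules}(3), equation \eqref{eq-ren} then reads $a_{n-1}(k)=b_na_n(k)$. Iterating this gives \eqref{eq-restrict}.
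\end{proof}

\subsection{The absolutely continuous part vanishes}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $a_0(0)>0$. By \eqref{eq-restrict}, all $b_n$ and all $a_n(0)$ are positive. Since $a_n(0)\leq M(x_n^2)=1/(N_1\cdots N_n)$, we also have
\begin{equation}\label{eq-mass}
 0<a_0(0)\leq\prod_{j=1}^n\frac{b_j}{N_j}\qquad\text{for all }n.
\end{equation}
Each factor is either $1$ or at most $1-1/N$. So $b_n=N_n$ for all large $n$, which means that $e_n=\pm1$ at every point of $G_n$.

By the Riemann--Lebesgue lemma,
\[
 \theta_n=\sup_{\|k\|\geq2^n}\frac{|a_0(k)|}{a_0(0)}\longrightarrow0 .
\]
The function $a_n$ vanishes outside $\Lambda_n$, and non-zero vectors of $\Lambda_n$ have norm at least $2^n$. Hence \eqref{eq-restrict} gives
\begin{equation}\label{eq-small}
 |a_n(k)|\leq\theta_n\,a_n(0)\qquad\text{for all }k\neq0 .
\end{equation}

Take $n$ large, and let $k\neq0$ be the corner of the box $G_n$ opposite to $0$. The only pair $f,g\in G_n$ with $f-g=k$ is $(f,g)=(k,0)$. So exactly one term on the right of \eqref{eq-ren} involves $a_n(0)$, and its coefficient is $e_n(k)e_n(0)=\pm1$. There are fewer than $N^2$ other terms. Using \eqref{eq-small} at levels $n$ and $n-1$, together with $a_{n-1}(0)=b_na_n(0)\leq Na_n(0)$, we obtain
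\[
 a_n(0)\leq|a_{n-1}(k)|+N^2\theta_n\,a_n(0)\leq\bigl(N\theta_{n-1}+N^2\theta_n\bigr)a_n(0).
\]
This is impossible for large $n$. Hence $a_x(0)=a_0(0)=0$, and the theorem follows by Section \ref{diffraction}.
\end{proof}

\begin{ex}
Let $d=1$, and let the family consist of the period-doubling and Thue--Morse substitutions. For period doubling, $b_n/N_n=1/2$. If this rule occurs infinitely often, as in the Fibonacci directive sequence mentioned in \cite{N}, then \eqref{eq-mass} already gives the contradiction. At a Thue--Morse level, \eqref{eq-ren} at the corner reads
\[
 a_{n-1}(2^{n-1})=-a_n(0)-a_n(2^n),
\]
which is the relation in the classical argument.
\end{ex}

\begin{rem}
Theorem \ref{main} does not extend to arbitrary alphabets. The Rudin--Shapiro substitution is a block substitution on four letters whose diffraction has an absolutely continuous part. For infinite binary families with growing blocks, the problem is tied to flat polynomials with coefficients $\pm1$; see \cite{G}.
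\end{rem}

\section*{Appendix: the criterion in terms of Fourier matrices}

Here we give a direct proof of \cite[Theorem 3.2]{N}, which extends a criterion from \cite{BGM}. As in Bufetov--Solomyak \cite{BS}, we bound the measure itself by the growth of the Fourier matrices.

Let $\rho_1,\ldots,\rho_m$ be substitution rules on arbitrary prototiles $T_1,\ldots,T_h$, which are compact with non-empty interior. Their expansion maps $\phi_i$ are linear with $\min_{\|v\|=1}\|\phi_iv\|>1$. The Fourier matrix of $\rho_i$ has entries
\[
 \bB^{(i)}(t)_{j,l}=\sum_{v\,:\,T_j+v\in\rho_i(T_l)}e^{2\pi\im\langle v,t\rangle}.
\]
Put $\Phi_n=\phi_{i_1}\cdots\phi_{i_n}$ and $\lambda_n=|\det\Phi_n|$. The Fourier matrix of $\rho_{i_1}\circ\cdots\circ\rho_{i_n}$ is then
\[
 \bB_n(t)=\bB^{(i_1)}(t)\,\bB^{(i_2)}(\Phi_1^*t)\cdots\bB^{(i_n)}(\Phi_{n-1}^*t).
\]

Assume that, for each $n$, we have $\calT=\rho_{i_1}\circ\cdots\circ\rho_{i_n}(\calT_n)$ for some tiling $\calT_n$. Assume also that $\omega=\sum_jw_j\sum_{T_j+v\in\calT}\delta_v$ has an autocorrelation $\gamma$. Both assumptions hold in \cite[Setting 3.1]{N}.

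\begin{thmA}
For $\widehat\gamma$-almost every $t$, we have $\limsup_n\|\bB_n(t)\|^2/\lambda_n>0$. In particular, if $\|\bB_n(t)\|^2/\lambda_n\to0$ for Lebesgue-almost every $t$, then $\widehat\gamma$ has no absolutely continuous part.
\end{thmA}

The hypothesis of \cite[Theorem 3.2]{N} is that this ratio decays exponentially almost everywhere, so that theorem follows.

\begin{proof}
Fix $n$, and let $P_l=\{\Phi_nv\mid T_l+v\in\calT_n\}$. Write $\delta_P=\sum_{p\in P}\delta_p$. Grouping the tiles into supertiles gives $\omega=\sum_l\kappa_l*\delta_{P_l}$, where $\kappa_l$ has finite support and $\widehat{\kappa_l}=\sum_jw_j\overline{(\bB_n)_{j,l}}$.

Put $\omega_R=\sum_l\kappa_l*\delta_{P_l\cap B_R}$. These measures are uniformly translation bounded, and they differ from $\omega|_{B_R}$ only within a bounded distance of $\partial B_R$. Hence $\omega_R*\widetilde{\omega_R}/\vol B_R\to\gamma$ as tempered distributions. The Fourier transforms are positive, so $|\widehat{\omega_R}|^2\,dt/\vol B_R\to\widehat\gamma$ vaguely. By the Cauchy--Schwarz inequality,
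\[
 |\widehat{\omega_R}|^2\leq\|w\|^2\,\|\bB_n\|^2\sum_l\bigl|\widehat{\delta_{P_l\cap B_R}}\bigr|^2 .
\]

Let $U$ be an open ball about $0$ such that every prototile contains a translate of $U$. For each $l$, the sets $p+\Phi_nU$, $p\in P_l$, are disjoint, and $\Phi_nU\supset U$. In particular, $P_l$ has upper density at most $1/(\lambda_n\vol U)$.

Let $\chi$ be a continuous function with compact support $K$ and $0\leq\chi\leq1$. Choose $\psi\in L^2$, supported in $U$, with $|\widehat\psi|\geq1$ on $K$. A multiple of the indicator of a small ball will do. The translates of $\psi$ by points of $P_l$ have disjoint supports, so Plancherel's theorem gives
\[
 \int_K\bigl|\widehat{\delta_{P_l\cap B_R}}\bigr|^2dt\leq\|\psi*\delta_{P_l\cap B_R}\|_2^2=\|\psi\|_2^2\;\#(P_l\cap B_R).
\]
Combining these estimates and letting $R\to\infty$, we get
\[
 \int\chi\,\frac{\lambda_n}{1+\|\bB_n\|^2}\,d\widehat\gamma\leq\frac{h\,\|w\|^2\,\|\psi\|_2^2}{\vol U}.
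\]
The right-hand side does not depend on $n$. Since $\chi$ is arbitrary, Fatou's lemma shows that $\liminf_n\lambda_n/(1+\|\bB_n\|^2)<\infty$ holds $\widehat\gamma$-almost everywhere. As $\lambda_n\to\infty$, this is the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGM} M.~Baake, F.~G\"ahler and N.~Ma\~nibo, \emph{Renormalisation of pair correlation measures for primitive inflation rules and absence of absolutely continuous diffraction}, Commun. Math. Phys. \textbf{370} (2019), 591--635.

\bibitem{BG1} M.~Baake and U.~Grimm, \emph{Squirals and beyond: substitution tilings with singular continuous spectrum}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 1077--1102.

\bibitem{BG2} M.~Baake and U.~Grimm, \emph{Renormalisation of pair correlations and their Fourier transforms for primitive block substitutions}, arXiv:1906.10484.

\bibitem{BS} A.~I.~Bufetov and B.~Solomyak, \emph{A spectral cocycle for substitution systems and translation flows}, J. Anal. Math. \textbf{141} (2020), 165--205.

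\bibitem{CKM} J.~Coquet, T.~Kamae and M.~Mend\`es France, \emph{Sur la mesure spectrale de certaines suites arithm\'etiques}, Bull. Soc. Math. France \textbf{105} (1977), 369--384.

\bibitem{D} F.~M.~Dekking, \emph{The spectrum of dynamical systems arising from substitutions of constant length}, Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{41} (1978), 221--239.

\bibitem{G} M.~Guenais, \emph{Morse cocycles and simple Lebesgue spectrum}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 437--446.

\bibitem{Ka} S.~Kakutani, \emph{Strictly ergodic symbolic dynamical systems}, Proc. Sixth Berkeley Symposium on Mathematical Statistics and Probability, Vol.~II, Univ. California Press, 1972, 319--326.

\bibitem{Ke} M.~Keane, \emph{Generalized Morse sequences}, Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{10} (1968), 335--353.

\bibitem{M} N.~Ma\~nibo, \emph{Lyapunov exponents for binary substitutions of constant length}, J. Math. Phys. \textbf{58} (2017), 113504.

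\bibitem{N} Y.~Nagai, \emph{Absence of absolutely continuous diffraction spectrum for certain S-adic tilings}, arXiv:2011.14375.

\bibitem{Q} M.~Queff\'elec, \emph{Mesures spectrales associ\'ees \`a certaines suites arithm\'etiques}, Bull. Soc. Math. France \textbf{107} (1979), 385--421.

\end{thebibliography}

\end{document}
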